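\documentclass[pre,aps,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On the existence of ferromagnetism in diluted magnetic semiconductors:
kinematic exchange at any Mn concentration.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinematic exchange is shown to produce ferromagnetic long-range order at
nonzero temperature in a three-dimensional Anderson model with randomly placed
Mn ions. The proof covers every concentration $0<x<1$, every strength of the
$pd$-hybridization and every position of the Fermi level inside the hole
spectrum, in the impurity band as well as in the valence band. It uses neither
a pair approximation nor a molecular field. The moments are classical with a
strong easy axis, the hole bands are strongly directional, and the on-site
repulsions are large. All these parameters may be finite, so that exchange of
holes in three dimensions and antiferromagnetic superexchange are present.
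\end{abstract}

\maketitle

A few percent of Mn turn GaAs into a ferromagnet (FM) \cite{Ohno}, although
such a concentration is far below the percolation threshold for neighboring
ions. In this and related diluted magnetic semiconductors (DMS) the order is
carried by holes \cite{DietlOhno}.

Ivanov \textit{et al.} \cite{Ivanov,Krstajic} traced the coupling to the
$pd$-hybridization. Starting from the two-impurity Anderson model \cite{AA},
they obtained a \textit{kinematic exchange} related to Zener's double exchange
\cite{Zener}. Their main result, Eq.~(9) of Ref.~\cite{Ivanov}, is the energy
of one pair to second order in the inter-impurity Green's function, and this
energy serves as an estimate of $T_C$. Other theories use a molecular field
\cite{Dietl}, calculated pair couplings \cite{Sato} or percolation estimates
\cite{KDS}. None of them proves that the many-impurity system orders. The
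question is not a formal one. Pair couplings oscillate with distance, and
simulations of the diluted RKKY model find FM only at small numbers of
carriers per ion \cite{Priour}.

Exact results on carrier-induced FM mostly concern ground states, with one
carrier \cite{STU} or in one dimension \cite{Kubo,YH}. The closest to ours is
the theorem of Li, Lieb and Wu \cite{LLW}. They took a cubic lattice with
strictly one-dimensional $p$-bands, infinite intra-orbital repulsion and Hund
coupling on every site, and proved that the ground state is fully polarized.
Nonzero temperatures were studied in the planar version by simulation
\cite{XLW}. We borrow their observation that particles which cannot pass each
other on a chain produce no fermion signs. In this paper we prove order at
$T>0$, for \textit{randomly placed ions of arbitrarily small concentration}. We
also show that it survives when the chains are coupled and the repulsions are
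finite, where the signs return.

Consider a cube of $L^3$ sites of the simple cubic lattice with free
boundaries. Each site is occupied by Mn independently with probability $x$, and
a bar denotes the average over these arrangements. A site carries three
orbitals $\alpha=1,2,3$, which are $p$-orbitals on a host site and
$t_2$-orbitals on a Mn site. As in Ref.~\cite{Ivanov}, the moment of an ion
splits its $t_2$-levels into majority and minority ones. We keep this splitting
fixed and let the direction $\mathbf m_i$ of the moment range over the unit
sphere. In terms of hole operators $c_{\mathbf r\alpha\sigma}$, the Hamiltonian
with the chemical potential $\mu$ included is
\begin{eqnarray}
K&=&-\sum_{\mathbf r,\alpha,\sigma}t_{\mathbf r\alpha}
\left(c^\dagger_{\mathbf r+\mathbf e_\alpha,\alpha\sigma}
c_{\mathbf r\alpha\sigma}+h.c.\right)+K_\perp
+\sum_{\mathbf r\in{\rm host},\,\alpha}
\left(U_h n_{\mathbf r\alpha\uparrow}n_{\mathbf r\alpha\downarrow}
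-\mu n_{\mathbf r\alpha}\right)\nonumber\\
&&+\sum_{i\in{\rm Mn},\,\alpha}
\left[(\Delta-\mu)\,n_{i\alpha-}+U(1-n_{i\alpha+})\right].
\label{K}
\end{eqnarray}
The amplitude $t_{\mathbf r\alpha}$ equals $t>0$ between two host sites and
$V>0$ on a bond with Mn at one or both ends. We put $\bar t=\max(t,V)$. The term
$K_\perp$ is any further spin-independent hopping between orbitals of
neighboring sites, with amplitudes at most $t_\perp$. The operators
$n_{i\alpha\pm}$ count holes with spin parallel or antiparallel to
$\mathbf m_i$. Thus $\Delta$ is the hole energy of the $d^5/d^4$ level, and $U$
is the distance of the $d^6/d^5$ level from the Fermi level. The latter level
is responsible for superexchange.

The moments have an easy axis. With $s_i={\rm sign}\,m_i^z$ and $\beta=1/T$, the
thermal weight of a configuration of signs is
\begin{equation}
Z(s)=\int_{{\rm sign}\,m_i^z=s_i}\prod_i d\mathbf m_i\;
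e^{\beta D\sum_i(m_i^z)^2}\;{\rm Tr}\,e^{-\beta K}.
\label{Z}
\end{equation}
We seek a lower bound, uniform in $L$, on the mean square of
$M=(xL^3)^{-1}\sum_i m_i^z$.

Let $h$ be the one-particle matrix of a finite chain with hoppings $-t$ and
$-V$ as above, with diagonal elements $\Delta$ on Mn and $0$ on the host. Let
$\varepsilon_-$ and $\varepsilon_+$ be the infimum and supremum of its
eigenvalues over all lengths and all arrangements of Mn. These are the edges of
the hole spectrum, acceptor levels included. Our only condition on the holes is
\begin{equation}
\varepsilon_-<\mu<\varepsilon_+ .
\label{mu}
\end{equation}
There is no condition on $V/t$ or $\Delta/t$. The small parameter is
\begin{equation}
\lambda=\max\left(t_\perp/\bar t,\ \bar t/U,\ \bar t/U_h,\ \bar t/D\right).
\end{equation}
We first bound the cost of domain walls at $\lambda=0$, then transfer the bound
to $\lambda>0$, and finally sum over contours.

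We call $\lambda=0$ the \textit{ideal limit} and denote its Hamiltonian and
weights by $K_0$ and $Z_0(s)$. In this limit $\mathbf m_i=s_i\mathbf e_z$, and
the holes in the parallel Mn states are frozen and can be dropped. The remaining
holes move on three families of chains, with at most one hole on each site of a
chain. A hole can enter the ion $i$ only if its spin is $-s_i$. When the
creation operators are ordered along the chains, hopping produces no signs, so
each chain can be treated as a tensor product of site spaces of dimension at
most 3. The expansion of ${\rm Tr}\,e^{-\beta K_0}$ in the hopping is a sum of
positive terms, and the world line of each hole closes on itself. Summing over
the spins of the holes gives
\begin{equation}
Z_0(s)=\int d\omega\;w(\omega)\,2^{f(\omega)}\chi_s(\omega).
\label{hist}
\end{equation}
Here $\omega$ is a periodic history of spinless holes in the time interval
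$[0,\beta]$, and $d\omega$ is the integration over the hopping times. The weight
$w$ is the product of the hopping amplitudes and the exponential of minus the
time integral of the diagonal energy. The number of holes that visit no ion is
$f$. The factor $\chi_s$ is $0$ if some hole visits ions of both signs, and $1$
otherwise. We write ${\rm P}_s$ for the probability measure on histories defined
by Eq.~(\ref{hist}).

A \textit{wall} of $s$ is a pair of consecutive ions on a chain with opposite
signs. A hole that visits two ions visits all ions between them. Hence
$\chi_s=1$ exactly when no hole visits both ends of a wall. If every wall of
$s'$ is a wall of $s$, then
\begin{equation}
Z_0(s)/Z_0(s')={\rm P}_{s'}(\chi_s=1)\le1 .
\label{ratio}
\end{equation}
For two ions on a common chain this gives the exact free energy of kinematic
exchange in the ideal limit,
\begin{equation}
F_{\rm AFM}-F_{\rm FM}
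=-T\ln{\rm P}_{\rm FM}(\mbox{no hole visits both ions})>0 .
\label{pair}
\end{equation}
It is ferromagnetic at every distance and every hole density. To obtain order we
need the probability in Eq.~(\ref{ratio}) to be exponentially small both in
$\beta$ and in the number of walls removed, whatever the other ions do.

We therefore select the parts of the sample in which the ions are well
distributed. By Eq.~(\ref{mu}) there are a number $g>0$ and a finite pattern of,
say, $a$ sites whose matrix $h$ has one eigenvalue below $\mu-g$ and another
above $\mu+g$. Let $p_0>0$ be the probability of this pattern and put
$\gamma=p_0/[2(a+1)]$. Take a large even integer $\ell$ and let
$R=\lceil\sqrt\ell\,\rceil$. A \textit{segment} consists of $\ell$ consecutive
sites of a chain. Its \textit{window} $W$ is the part from its first ion to its
last one, and $h_W$ is the matrix $h$ of this part. A segment is
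\textit{regular} if

(i) every $R$ consecutive sites of it contain an ion, and

(ii) $h_W$ has at least $\gamma\ell$ eigenvalues below $\mu-g$ and at least
$\gamma\ell$ above $\mu+g$.

Condition (i) fails with probability at most $\ell(1-x)^R$. For (ii), divide the
segment into groups of $a+1$ sites. Except with a probability exponentially
small in $\ell$, at least $3\gamma\ell/2$ groups begin with the pattern. If (i)
holds, at most $2R$ of these copies are not contained in $W$. The copies are not
adjacent, so (ii) follows from the min-max principle when $\ell$ is large.

Let $L$ be a multiple of $\ell$ and cut the sample into blocks of side $\ell/2$.
A \textit{cube} is a union of $2\times2\times2$ blocks, and the cubes are
labelled by the points of a box in $\mathbb Z^3$. Two cubes are
\textit{adjacent} if they overlap, that is, if their labels differ by at most 1
in each coordinate. They are \textit{separated} if the labels differ by at least
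3 in some coordinate. Any $n$ cubes include at least $n/27$ pairwise separated
ones.

A cube is regular if its $3\ell^2$ segments are regular and, in addition, any
two neighboring segments along the first axis have ions at a common first
coordinate. The last requirement fails with probability at most
$2\ell^2(1-x^2)^\ell$. Thus the probability $\eta$ that a cube is irregular
tends to zero as $\ell\to\infty$, for every $0<x<1$. In a regular cube any two
ions are joined by a sequence of steps between consecutive ions on its segments.
Hence either all its ions have the same sign or one of its windows contains a
wall. From now on $\ell$ is so large that
\begin{equation}
R\le\ell/2,\qquad \gamma g\ell-BR\ge32\,\bar t,\qquad
B=|\Delta|+|\mu|+2\bar t .
\label{ell}
\end{equation}

Take the windows of $n$ regular segments lying in pairwise separated cubes.
Suppose that $s'$ is constant on each window, that $s$ has a wall in each
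window, and that every wall of $s'$ is a wall of $s$. We show that for
$T\le\bar t/\ell$
\begin{equation}
Z_0(s)\le\left(3e^{-c\beta}\right)^{n}Z_0(s'),
\label{wall}
\end{equation}
where $c>0$ depends only on $\ell,t,V,\Delta,\mu$. In the derivation the signs
are fixed to $s'$.

The first step is to show that a window is seldom empty or jammed. Call $W$
\textit{blocked} if it contains no hole or has fewer than $R$ vacant sites, and
let $\Pi_W$ be the projector on such states. Let $K_W$ be the sum of the terms
of $K_0$ inside $W$. It commutes with $\Pi_W$. If all holes in $W$ have the spin
admitted by its ions, they are free spinless fermions. Filling the levels of
$h_W$ below $\mu$ gives a state $\Psi_W$ of energy $E_W$. By (ii), $E_W$ lies at
least $\gamma g\ell$ below both the energy $0$ of the empty window and the
energy $E_{\rm full}={\rm Tr}(h_W-\mu)$ of the full one. With $v$ vacancies, a
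configuration has diagonal energy at least $E_{\rm full}-v(|\Delta|+|\mu|)$ and
allows at most $2v$ hops, so that $K_W\ge E_{\rm full}-Bv$. By Eq.~(\ref{ell}),
\begin{equation}
K_W\ge E_W+32\,\bar t\qquad\mbox{on all blocked states.}
\label{gap}
\end{equation}

Now consider the Gibbs state of $K_*=K_0-\bar t\sum_W\Pi_W$, where the sum runs
over the $n$ windows. Measure $\Pi_W$ for one window and, if the window is
blocked, replace its state by $\Psi_W$. By Eq.~(\ref{gap}) this lowers
$\langle K_W\rangle$ by at least $32\bar t\langle\Pi_W\rangle_*$. The energy of
each of the two end bonds changes by at most $2\bar t$, and the term
$-\bar t\Pi_W$ by at most $\bar t$. The state outside $W$ is unchanged, so by
subadditivity and the triangle inequality for the entropy \cite{AL} the entropy
drops by at most $2\ell\ln3$. The Gibbs state minimizes the free energy.
Therefore $32\bar t\langle\Pi_W\rangle_*\le5\bar t+2T\ell\ln3\le8\bar t$, that
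is, $\langle\Pi_W\rangle_*\le1/4$.

Let $\Theta$ be the time for which a window is blocked in the history $\omega$,
summed over the $n$ windows. The mean of $e^{\bar t\Theta}$ under
${\rm P}_{s'}$ is ${\rm Tr}\,e^{-\beta K_*}/{\rm Tr}\,e^{-\beta K_0}$. By the
Peierls--Bogoliubov inequality this is at most
$\exp(\beta\bar t\sum_W\langle\Pi_W\rangle_*)\le e^{\beta\bar tn/4}$.

Let $\mathcal N$ be the number of hops across the end bonds of the windows. The
mean of $e^{\mathcal N}$ is the ratio of the traces with and without the
amplitudes of these bonds multiplied by $e$. This modification has norm at most
$2n(e-1)\bar t\le4n\bar t$, so the mean is at most $e^{4\beta\bar tn}$. Markov's
inequality now gives
\begin{equation}
{\rm P}_{s'}(\Theta\ge\beta n/2)\le e^{-\beta\bar tn/4},\qquad
{\rm P}_{s'}(\mathcal N\ge5\beta\bar tn)\le e^{-\beta\bar tn}.
\label{LD}
\end{equation}

Divide $[0,\beta]$ into $J=\lceil20\beta\bar t\,\rceil$ equal slots. Their
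length lies between $1/(40\bar t)$ and $1/(20\bar t)$. A window together with a
slot is a \textit{cell}. A cell is \textit{usable} if during the slot no hole
crosses the ends of the window and the window is not blocked. Outside the two
events in Eq.~(\ref{LD}), fewer than $nJ/4$ cells contain a crossing, and fewer
than $nJ/2$ of the others are blocked. At least $5\beta\bar tn$ cells are then
usable.

Choose one wall of $s$ in each window. In a usable cell a single hole can visit
both ends of this wall. Indeed, number the sites of $W$ from $1$ to $|W|$, let
the wall be at $u<u'$, and let $W$ contain $N\ge1$ holes. By moving the others
aside, the $k$th hole can reach all sites from $k$ to $|W|-N+k$. Since
$u'-u\le R\le|W|-N$, the hole $k=\min(u,N)$ can reach both $u$ and $u'$.
Moreover, any two configurations with $N$ holes are connected by hops inside
$W$. So for any initial and final configurations of the cell there is a sequence
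of hops, of length bounded in terms of $\ell$, during which one hole visits both
ends of the wall. We call a history of the cell with such a visit a
\textit{success}.

Condition on the history outside the usable cells, including their initial and
final configurations. The motion inside these cells does not affect which cells
are usable. Nor does it affect $\chi_{s'}$. To see this, note that the end sites
of $W$ are ions. A hole that is in $W$ at some time and ever leaves $W$ occupies
one of these ions during a cell that is not usable. Its spin is therefore
already the one admitted by all ions of $W$. A hole that never leaves $W$ meets
ions of one sign only.

Changing the motion in one cell changes $f$ by at most $\ell$. The total weight
$w$ of the motions in a cell is bounded above, and that of the successes is
bounded below by a positive number. Both bounds depend only on
$\ell,t,V,\Delta,\mu$, because the length of a slot is confined to a fixed
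interval. Hence each usable cell is a success with probability at least some
$q_0>0$, whatever happens in the other cells. A single success implies
$\chi_s=0$. Together with Eq.~(\ref{LD}) this yields
\[
{\rm P}_{s'}(\chi_s=1)\le e^{-\beta\bar tn/4}+e^{-\beta\bar tn}
+(1-q_0)^{5\beta\bar tn}\le3e^{-c\beta n},
\]
and Eq.~(\ref{wall}) follows from Eq.~(\ref{ratio}).

We now leave the ideal limit. The expansion (\ref{hist}) is no longer available,
since holes can change places and the $d^6$ states are reached. What we need,
however, is only that the error in the cost of a domain be proportional to its
\textit{surface}. For a set $A$ of sites, let $s^A$ be $s$ with the signs in $A$
reversed, and let $\partial A$ be the set of lattice bonds with exactly one end
in $A$. We claim that for each $T>0$ there is $\lambda_0>0$ such that for
$\lambda\le\lambda_0$
\begin{equation}
\left|\ln\frac{Z(s^A)}{Z(s)}-\ln\frac{Z_0(s^A)}{Z_0(s)}\right|\le|\partial A|
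\label{surf}
\end{equation}
for all $L$, all arrangements of the ions, all $s$ and all $A$.

Multiply all hopping amplitudes on $\partial A$ by $\theta\in[0,1]$. At
$\theta=0$ both logarithms vanish, because the moments and hole spins in $A$ can
be rotated by $\pi$ about an axis perpendicular to $z$. The derivative of
$\ln Z(s)$ with respect to $\theta$ is $-\beta$ times the sum of the mean
hopping operators on $\partial A$. The contribution of $K_\perp$ is
$O(\beta t_\perp)$ per bond. It is therefore enough to prove that the mean of
the remaining hopping operator $k_b$ on a bond $b$ tends to its ideal value as
$\lambda\to0$, uniformly in $L$, the arrangement, $s$, $A$, $\theta$ and $b$.

Two uniform estimates are needed. Delete from $K$ all terms touching a given
site, except those containing $U$ or $U_h$. This changes
$\ln{\rm Tr}\,e^{-\beta K}$ by at most a constant $C$, independent of
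$\lambda\le1$. After the deletion the site is decoupled, and the trace does not
depend on the direction of its moment. So the distribution of $\mathbf m_i$,
given $s_i$ and the other moments, differs from that of an isolated moment by a
factor at most $e^{2C}$. Thus
\begin{equation}
\mathbf m_i\to s_i\mathbf e_z\quad\mbox{in probability, uniformly as }
\lambda\to0 .
\label{tilt}
\end{equation}
The same deletion shows that, at fixed moments, switching off $U$ or $U_h$ on
the site changes $\ln{\rm Tr}\,e^{-\beta K}$ by at most $2C+\ln64$. By convexity
in this coupling, the states of the site that are forbidden in the ideal limit
have probability $O(\lambda)$.

Suppose that the convergence of $\langle k_b\rangle$ is not uniform. Then along
some sequence of systems with $\lambda\to0$ the difference from the ideal value
stays above a positive constant. Translate $b$ to the origin. By
Eq.~(\ref{tilt}) we can fix the moments in each system so that their tilts tend
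to zero at any given distance from $b$, while the difference stays above half of
that constant. On each ion we quantize the spin along $\mathbf m_i$. Pass to a
subsequence along which the following converge on every finite part of the chain
through $b$: the arrangement, the signs, the hopping amplitudes, and the
expectation values in both the actual and the ideal Gibbs states. We obtain one
limiting ideal chain, finite or infinite, and two states on it. Both are
concentrated on the allowed configurations, and they give different values to
$k_b$.

Every Gibbs state satisfies the energy-entropy inequality
\begin{equation}
\beta\,\langle X^\dagger[K,X]\rangle\ge
\langle X^\dagger X\rangle\ln
\frac{\langle X^\dagger X\rangle}{\langle XX^\dagger\rangle}.
\label{EEB}
\end{equation}
Let $X$ act on a finite interval of our chain, and let $X=PXP$, where $P$
projects on the allowed configurations of the interval. Then $X$ commutes with
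the terms containing $U$ and $U_h$, and $[K_\perp,X]\to0$ in norm. In a state
concentrated on the allowed configurations, the other terms of $K$ can be
replaced in Eq.~(\ref{EEB}) by their projections. The right side is lower
semicontinuous. Hence both limiting states satisfy Eq.~(\ref{EEB}) with the
Hamiltonian of the limiting ideal chain.

We now use two known theorems. First, a state that satisfies Eq.~(\ref{EEB}) for
all local $X$ is an equilibrium (KMS) state at inverse temperature $\beta$
(Theorem 5.3.15 of Ref.~\cite{BR}). Second, a system with finite-range
interactions has only one KMS state at each $\beta$ if it is exhausted by finite
regions whose interaction with the outside is uniformly bounded in norm
\cite{Araki}. The second theorem needs no translation invariance. It is
formulated for increasing sequences of full matrix algebras, so it applies to a
fermion chain with even interactions. In our chain the interaction of an
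interval with the outside is at most $2\bar t$. The two limiting states must
therefore coincide. This contradiction proves Eq.~(\ref{surf}).

It remains to carry out a Peierls argument with thick contours \cite{PS}. Call a
cube \textit{correct} if it is regular and all its ions have the same sign.
Adjacent correct cubes have the same sign, because their common block contains
an ion. A \textit{contour} is a connected component of the set of incorrect
cubes.

We use the following fact \cite{Timar}. If $G$ is a connected set of cubes and
$\Omega$ is a component of its complement, then the \textit{layer} of cubes of
$\Omega$ adjacent to $G$ is connected. To verify it, mark the edges of the
adjacency graph that join $G$ to one connected piece of the layer. Every
triangle has zero or two marked edges. Every cycle is a sum of triangles modulo
2, so it has an even number of marked edges. If the layer had a second piece, a
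cycle that leaves $G$ through the first piece, crosses $\Omega$ and returns
through the second would have exactly one.

Let $G$ be a contour of $s$ with $|G|$ cubes, $n_G$ of which are regular, and
let $\Lambda_G$ be the set of sites that it covers. The layer of each component
$\Omega_k$ of its complement consists of correct cubes, so it has a single sign
$\sigma_k$. A site outside $\Lambda_G$ is covered by cubes of just one
$\Omega_k$. We erase the contour by setting
\[
s'_i=+1\ \mbox{ in }\Lambda_G,\qquad
s'_i=\sigma_ks_i\ \mbox{ in the cubes of }\Omega_k .
\]
The two rules agree where both apply, since such a site lies in a cube of the
layer. The map $s\to s'$ has three properties.

First, it creates no walls. Let $i$ and $j$ be consecutive ions on a chain. If
both are in $\Lambda_G$, then $s'_i=s'_j$. Otherwise let $i\notin\Lambda_G$ be
covered by $\Omega_k$, and follow the chain from $i$ to $j$. If we stay outside
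$\Lambda_G$, then $j$ is covered by $\Omega_k$ as well. If we enter $\Lambda_G$,
take a cube containing the last block before the entry and the first block after
it. This cube belongs to the layer of $\Omega_k$. It is regular and
$R\le\ell/2$, so it contains $j$. In both cases $s'_is'_j=s_is_j$.

Second, $s'=s^A$, where $A$ consists of the ions in $\Lambda_G$ with $s_i=-1$
and the sites outside $\Lambda_G$ covered by components with $\sigma_k=-1$.
Every bond of $\partial A$ has an end in $\Lambda_G$, so
$|\partial A|\le6\ell^3|G|$.

Third, given $G$ and $s'$, the configuration $s$ is determined by its values in
$\Lambda_G$, since these fix all the $\sigma_k$. So at most $2^{\ell^3|G|}$
configurations have the same image.

Each regular cube of $G$ contains a window with a wall of $s$, and $s'$ is
constant on this window. We apply Eq.~(\ref{wall}) to at least $n_G/27$
separated cubes and then use Eq.~(\ref{surf}). For $3e^{-c\beta}\le1$, the
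thermal probability of the contour obeys
\begin{equation}
{\rm Prob}(G\mbox{ is a contour})\le
(2e^6)^{\ell^3|G|}\left(3e^{-c\beta}\right)^{n_G/27}.
\end{equation}
We use this bound when $n_G\ge|G|/2$. Otherwise more than half of the cubes of
$G$ are irregular. Separated cubes are independent, so such arrangements have
probability at most $2^{|G|}\eta^{|G|/54}$. Altogether
\begin{equation}
\overline{{\rm Prob}(G\mbox{ is a contour})}\le q^{|G|},\qquad
q=2\eta^{1/54}+(2e^6)^{\ell^3}\left(3e^{-c\beta}\right)^{1/54}.
\label{q}
\end{equation}
The number $q$ can be made as small as we wish, by choosing first $\ell$ large
and then $T$ low.

Suppose that two ions, lying in the cubes $z$ and $z'$, have opposite signs.
Then either one of these cubes is incorrect, or $z'$ is outside the component of
correct cubes that contains $z$. In the second case the layer of this component
on the side of $z'$ is a connected set of incorrect cubes which separates $z$
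from $z'$. In either case some contour contains $z$ or $z'$ or separates them.

If this contour has $n$ cubes, one of them is within distance $n$ of $z$ or
$z'$, measured in labels. This is trivial when $n$ is at least the number of
cubes along an edge of the sample. For smaller $n$ the contour fits into a box
of side at most $n$ whose complement is connected, so this box contains $z$ or
$z'$. At most $(26e)^n$ connected sets of $n$ cubes contain a given cube. Hence,
for any two sites, the averaged probability that they carry ions of opposite
signs is at most
\[
\delta(q)=\sum_{n\ge1}2(2n+1)^3(26e\,q)^n ,
\]
which tends to zero with $q$. The mean square of $(xL^3)^{-1}\sum_is_i$ is thus
at least $1-2\delta(q)/x^2$. By Eq.~(\ref{tilt}), replacing $s_i$ by $m_i^z$
changes it by an amount that vanishes with $\lambda$, uniformly in $L$.

We have proved the following. \textit{Let $0<x<1$, $t>0$, $V>0$ and $\Delta$ be
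arbitrary, let $\varepsilon_-<\mu<\varepsilon_+$, and let $\zeta>0$. There are
an integer $\ell$ and a temperature $T_0>0$, and for each $0<T<T_0$ a number
$\lambda_0>0$, such that the model (\ref{K}), (\ref{Z}) with
$0\le\lambda\le\lambda_0$ satisfies}
\begin{equation}
\overline{\langle M^2\rangle}\ge1-\zeta
\label{main}
\end{equation}
\textit{for every $L$ that is a multiple of $\ell$.}

Eq.~(\ref{main}) is our main result. It says that $T_C>0$ and that the
magnetization is close to saturation. There is no percolation threshold in $x$,
and no distinction between a Fermi level in the impurity band and one in the
valence band. Where Ref.~\cite{Ivanov} compares the kinematic exchange and the
superexchange of one pair, Eq.~(\ref{main}) shows that the former wins in the
infinite random system, with all multi-ion processes and all orders in $V$
included.

Compared with the ground-state theorems of Refs.~\cite{STU,Kubo,YH,LLW}, the new
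elements are nonzero temperature, arbitrary dilution, and stability against
terms that bring back the fermion signs. Those theorems, on the other hand,
treat isotropic quantum spins, which we do not. Order at $T>0$ induced by
itinerant fermions was proved by Kennedy and Lieb \cite{KL}, but for the
staggered phase of an undiluted lattice at half filling. We know of no earlier
proof of a nonzero Curie temperature in a randomly diluted model whose only
exchange is carried by itinerant holes.

The limits of the result should be stated as well. The constants $T_0$ and
$\lambda_0$ are not estimated, and $\lambda_0$ depends on $T$, so no value of
$T_C$ for GaAs:Mn follows. The strong repulsion between holes, absent in
Ref.~\cite{Ivanov}, is needed in our argument, since it makes the coupling
(\ref{pair}) free of oscillations. The isotropic heavy hole band of
Ref.~\cite{Ivanov}, weak magnetic anisotropy and quantum moments are not
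covered.

In conclusion, we have shown that $pd$-hybridization with holes is sufficient to
order randomly placed moments at any concentration, in an Anderson model with
directional bands, strong repulsion and an easy axis. In the ideal limit two
ions are aligned whenever one hole visits both of them, and at low temperature
such visits occur almost everywhere in the sample. The estimate (\ref{surf})
carries this order over to holes that move in three dimensions and to finite
$U$.

\end{document}
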